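\documentclass[envcountsame,envcountsect]{llncs}

\usepackage{amsmath,amssymb}

\renewcommand{\top}{\mathit{top}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\push}{\mathit{push}}
\newcommand{\pre}{\mathit{pre}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\lb}{{\mathtt{[}}}
\newcommand{\rb}{{\mathtt{]}}}
\newcommand{\step}{\hookrightarrow}
\newcommand{\steps}{\overset{*}{\hookrightarrow}}

\title{A Closed Formula for the Predecessors of Higher-Order
  Context-Free Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  We revisit backward reachability for higher-order context-free
  processes, which operate on nested stacks and have no control states.
  Bouajjani and Meyer proved that the predecessors of a regular set of
  configurations form an effectively regular set. We give a short
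  elementary proof of this theorem, by writing the predecessors at level
  $n$ as an explicit regular expression in finitely many predecessor
  sets of level $n-1$. It uses ordinary word automata only, and needs no
  fixed-point computation above level $1$. A second, independent
  argument covers reachability under a regular constraint, and hence
  symbolic model checking for $\mathsf{E(U,X)}$.
\end{abstract}

\section{Introduction}

The symbolic analysis of pushdown systems rests on the fact that their
reachability relation preserves regular sets \cite{buchi,caucal}. In
particular, the set $\pre^*(S)$ of configurations from which a regular
set $S$ can be reached is obtained by \emph{saturating} an automaton for
$S$ with new transitions \cite{bem,fww}; see \cite{ch} for a survey.

Higher-order pushdown systems replace the stack by a nested stack whose
components can be copied, and are a model of safe higher-order recursion
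\cite{knu}. Those with a single control state are called
\emph{higher-order context-free processes} (HCFP), or higher-order BPA
\cite{ht}. The main result of Bouajjani and Meyer \cite{bm} is that, for
an HCFP of any level, $\pre^*(S)$ is effectively regular whenever $S$ is
regular. Their proof saturates \emph{nested} automata, whose transitions
are labelled by other automata. Copying creates products of labels, so
one has to show that only finitely many labels arise. Soundness is then
proved by a double induction, on the saturation steps and on the new
transitions used in a run.

Later proofs apply to larger classes of systems. Hague and Ong \cite{ho}
handle control states and alternation with a cascade of fixed points,
and Seth \cite{seth} gives another construction at level $2$. Carayol et
al.\ \cite{chmos} treat parity games by lowering the level one step at a
time. Broadbent et al.\ \cite{bchs} extend saturation to collapsible
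stacks. The shortest proof we know of is that of Clemente et al.\
\cite{cpsw}. It encodes stacks as ordered trees and saturates an
alternating tree automaton, whose states are built by an iterated
powerset construction.

Our aim is to show that the theorem of \cite{bm} needs none of this
machinery. We view a store of level $n$ as a word of stores of level
$n-1$, as in \cite{bm,chmos}, and attach a set of such stores to each
path of an automaton for $S$. The key observation is that \emph{this set
can only shrink when the path is extended}. Paths which repeat a state
are therefore useless, and $\pre^*(S)$ is a finite union, formula
(\ref{eq:main}) below. Checking the formula takes one induction on paths
and one inspection of three kinds of steps. Monotonicity and the
pigeonhole principle were used in a similar spirit by Heu{\ss}ner and
Kartzow \cite{hk} for counters of level $2$. At level $1$ we use the
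classical saturation, whose proof we include.

Bouajjani and Meyer also extend their theorem to runs which stay in a
regular set, using alternating nested automata. We recover this
extension by a Myhill--Nerode argument. Its main step is an analogue for
stores of Milner's context lemma \cite{milner}. The finitely many
classes it produces are related to the stack types of Parys
\cite{parys}, and their count to the stratified states of \cite{cpsw}.

Sections \ref{sect:hcfp} and \ref{sect:symb} fix the model and the
notation. The main theorem is proved in Section \ref{sect:back}.
Section \ref{sect:csra}, on which that proof does not depend, deals with
constraints. We assume only basic facts about finite automata.

\section{Higher-order Context-free Processes}
\label{sect:hcfp}

The model is that of \cite{bm}. Let $\Gamma$ be a finite alphabet. We
treat stores as words over $\Gamma\cup\{\lb,\rb\}$, with the top on the
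left.

\begin{definition}[Stores]
  The sets $\S_n$ of \emph{$n$-stores} are given by
  \[
  \S_0=\Gamma,\qquad \S_1=\lb\,\Gamma^*\,\rb,\qquad
  \S_n=\lb\,\S_{n-1}^+\,\rb\quad (n\ge 2).
  \]
  For $n\geq1$, an $n$-store factors uniquely as
  $\lb s_1\ldots s_l\rb$ with $s_i\in\S_{n-1}$. We call the $s_i$ its
  \emph{elements}.
\end{definition}

The operations of level $1$ are the $\push_1^w$, for $w\in\Gamma^*$,
which replace the first letter of a $1$-store by $w$. For $k\ge2$ there
are two operations of level $k$: $\push_k$ duplicates the first element
of a $k$-store, and $\pop_k$ deletes it, provided it is not the only
one. On an $n$-store $s$, an operation of level $k\le n$ acts on the
\emph{top} (leftmost) $k$-store of $s$. We write $\top_1(s)$ for the
first letter of the top $1$-store, which is undefined if that store is
empty.

\begin{definition}
  An \emph{$n$-HCFP} is a pair $\H=(\Gamma,\Delta)$, where $\Delta$ is a
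  finite set of \emph{transitions} $(a,o)$, with $a\in\Gamma$ and $o$ an
  operation of level at most $n$. For $s\in\S_n$ we write $s\step o(s)$
  if $(\top_1(s),o)\in\Delta$ and $o(s)$ is defined.
\end{definition}

Let $\steps$ be the reflexive and transitive closure of $\step$. For
$S\subseteq\S_n$, put
\[
\pre_\H(S)=\{\,s\mid \exists s'\in S,\ s\step s'\,\},\qquad
\pre^*_\H(S)=\{\,s\mid \exists s'\in S,\ s\steps s'\,\}.
\]
A set $X$ is \emph{closed} for $\H$ if $\pre_\H(X)\subseteq X$. Thus
$\pre^*_\H(S)$ is the least closed set containing $S$.

\section{Sets of Stores and Symbolic Representation}
\label{sect:symb}

As in \cite{bm}, a set of $n$-stores is \emph{regular} if it is a
regular language of words. Each $\S_n$ is regular. Deterministic
automata are taken to be complete, and $p\cdot u$ is the state reached
from $p$ by reading $u$.

For $1\le k\le n$, a \emph{$k$-tail} is a word of the regular set
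$V_k=\S_{k-1}^*\,\rb$. Put $U_k=V_kV_{k+1}\cdots V_n$ and
$U_{n+1}=\{\varepsilon\}$. Every proper suffix of an $n$-store belongs
to some $U_k$, since it finishes the currently open stores one after the
other, from the innermost to the outermost.

Given finitely many deterministic automata, we write $u\sim u'$ if $u$
and $u'$ induce the same map on the states of each of them. This is a
congruence with finitely many classes, which are effectively regular.
Each of the accepted languages is a union of classes.

\section{Symbolic Reachability Analysis}
\label{sect:sra}

\subsection{Immediate Predecessors}

The following fact from \cite{bm} is needed only for model checking and
in Section~\ref{sect:csra}.

\begin{proposition}
  \label{prop:pre}
  If $S\subseteq\S_n$ is regular, then $\pre_\H(S)$ is effectively
  regular.
\end{proposition}

\begin{proof}
  Let $(a,o)$ be a transition of level $k$. The stores with top letter
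  $a$ are the words $\lb^{n-k+1}t\,v$, where $v\in U_k$ and
  $t\in\S_{k-1}$ has top letter $a$ (that is, $t=a$ if $k=1$). The
  operation replaces $t$ by a fixed word $w$, by $tt$ or by
  $\varepsilon$. When $\pop_k$ is undefined, the resulting word is not
  an $n$-store and so is not in $S$. Let $\sim$ come from an automaton
  for $S$. Whether the result is in $S$ depends only on the classes of
  $t$ and $v$. Hence the predecessors by $(a,o)$ form a finite union of
  products of regular sets, found by testing one pair of words for each
  pair of classes. \qed
\end{proof}

\subsection{Backward Reachability}
\label{sect:back}

\begin{theorem}[Bouajjani and Meyer]
  \label{thm:main}
  For every $n$-HCFP $\H$ and every regular $S\subseteq\S_n$, the set
  $\pre^*_\H(S)$ is regular, and an automaton for it can be computed.
\end{theorem}

We argue by induction on $n$. The base case is classical
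\cite{bem,fww}.

\begin{lemma}
  Theorem \ref{thm:main} holds for $n=1$.
\end{lemma}

\begin{proof}
  We omit the two brackets. Take an automaton for $S$ and give it a new
  initial state $\iota$, with the outgoing transitions and the
  acceptance status of the old one. As long as possible, add a
  transition $\iota\xrightarrow{a}q$ whenever $(a,\push_1^w)\in\Delta$
  and some path labelled by $w$ leads from $\iota$ to $q$. This stops,
  since no state is added. The resulting language contains $S$ and is
  closed, so it contains $\pre^*_\H(S)$.

  Conversely, let $I_\iota=\pre^*_\H(S)$, and for $q\ne\iota$ let $I_q$
  be the language originally accepted from $q$. Every transition
  $p\xrightarrow{a}q$ satisfies $aI_q\subseteq I_p$. Indeed this holds
  at the start, and when we add $\iota\xrightarrow{a}q$, the path
  labelled by $w$ gives $wI_q\subseteq I_\iota$, whence
  $aI_q\subseteq I_\iota$. As $\varepsilon\in I_f$ for every final state
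  $f$, all accepted words are in $I_\iota$. \qed
\end{proof}

Now let $n\ge2$. Let $\G$ be the $(n-1)$-HCFP formed by the transitions
of $\H$ of level less than $n$. Let $D$ and $E$ be the regular sets of
$(n-1)$-stores which may be duplicated and erased:
\[
D=\{\,t\mid(\top_1(t),\push_n)\in\Delta\,\},\qquad
E=\{\,t\mid(\top_1(t),\pop_n)\in\Delta\,\}.
\]
An $n$-store has the form $\lb t\,v$ with $t\in\S_{n-1}$ and $v\in V_n$,
and the steps of $\H$ are exactly the following:
\begin{enumerate}
\item[(a)] $\lb t\,v\step\lb t'v$, if $t\step t'$ in $\G$;
\item[(b)] $\lb t\,v\step\lb v$, if $t\in E$ and $v\ne\rb$;
\item[(c)] $\lb t\,v\step\lb t\,t\,v$, if $t\in D$.
\end{enumerate}
Fix a deterministic automaton for $S$, and let $i$ be its state after
reading the first bracket. For states $p$ and $q$, consider the regular
sets
\[
L_{p,q}=\{\,t\in\S_{n-1}\mid p\cdot t=q\,\},\qquad
R_q=\{\,v\in V_n\mid q\cdot v\text{ is final}\,\}.
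\]
Let $N=\pre^*_\G(E)$. To each nonempty sequence of states we attach a
set of $(n-1)$-stores, by the rules
\[
K_q=\pre^*_\G(L_{i,q}),\qquad
K_{\sigma pq}=\pre^*_\G(K_{\sigma p}\cap D\cap L_{p,q}),
\]
where $\sigma$ is a possibly empty sequence of states. Informally,
$K_{q_1\ldots q_j}$ consists of the stores which can grow, with $j-1$
duplications, into $j$ stores leading the automaton from $i$ through
$q_1,\ldots,q_j$. All these sets are closed for $\G$. Therefore
\begin{equation}
  \label{eq:shrink}
  K_{\sigma pq}\ \subseteq\ \pre^*_\G(K_{\sigma p})\ =\ K_{\sigma p}.
\end{equation}
We claim that $\pre^*_\H(S)$ is equal to
\begin{equation}
  \label{eq:main}
  X\ =\bigcup_{\sigma q\text{ without repeated states}}
  \lb\; N^*\, K_{\sigma q}\, R_q .
\end{equation}
The union is finite, and $N$ and the $K_{\sigma q}$ are effectively
regular by repeated use of the theorem for $\G$. So $X$ is effectively
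regular, and the next two lemmas finish the proof.

\begin{lemma}[Soundness]
  $X\subseteq\pre^*_\H(S)$.
\end{lemma}

\begin{proof}
  Leading elements from $N$ can be erased by steps (a) and (b). It thus
  suffices to show that $\lb t\,v\in\pre^*_\H(S)$ whenever
  $t\in K_{\sigma q}$ and $v\in R_q$. We use induction on $\sigma$. If
  $\sigma$ is empty, then $\lb t\,v\steps\lb t'v$ for some
  $t'\in L_{i,q}$, and $\lb t'v\in S$. If $\sigma$ ends with $p$, there
  is $t'\in K_\sigma\cap D\cap L_{p,q}$ such that
  \[
  \lb t\,v\ \steps\ \lb t'v\ \step\ \lb t'\,t'v .
  \]
  As $t'\in K_\sigma$ and $t'v\in R_p$, the induction hypothesis applies
  to the last store. \qed
\end{proof}

\begin{lemma}[Completeness]
  $\pre^*_\H(S)\subseteq X$.
\end{lemma}

\begin{proof}
  If $\lb t\,v\in S$, then $t\in K_q$ and $v\in R_q$ for $q=i\cdot t$.
  Hence $S\subseteq X$, and it remains to see that $X$ is closed. Let
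  $s=\lb t\,v$ and $s\step s'$, where $s'\in\lb N^*K_{\sigma p}R_p$ and
  $\sigma p$ has no repeated state. We show that $s\in X$, according to
  the kind of step.
  \begin{enumerate}
  \item[(a)] The first element $t'$ of $s'$ is matched by $N$ or by
    $K_{\sigma p}$. Both are closed for $\G$, so $t'$ may be replaced by
    $t$.
  \item[(b)] We obtain $s$ from $s'$ by adding the leading element
    $t\in E\subseteq N$.
  \item[(c)] Here $s'=\lb t\,t\,v$ with $t\in D$. If the first $t$ is
    matched within $N^*$, we may simply delete it. Otherwise
    $t\in K_{\sigma p}$ and $tv\in R_p$. Put $q=p\cdot t$, so that
    $t\in L_{p,q}$ and $v\in R_q$. If $q$ does not occur in $\sigma p$,
    then $s\in\lb K_{\sigma pq}R_q\subseteq X$. If it does, then
    $\sigma p$ has a prefix $\tau q$. By (\ref{eq:shrink}) we have
    $K_{\sigma p}\subseteq K_{\tau q}$, and so
    $s\in\lb K_{\tau q}R_q\subseteq X$. \qed
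  \end{enumerate}
\end{proof}

Regular subsets of $\S_n$ are effectively closed under Boolean
operations, and the modalities $\mathsf{EX}$ and $\mathsf{EF}$ denote
$\pre_\H$ and $\pre^*_\H$. We thus recover the application given in
\cite{bm}.

\begin{theorem}
  The $n$-stores satisfying a given formula of $\mathsf{E(F,X)}$ with
  regular atomic predicates form an effectively regular set.
\end{theorem}

\section{Constraining Reachability}
\label{sect:csra}

For $C\subseteq\S_n$, write $s\step_C s'$ if $s\step s'$ and
$s,s'\in C$. Let $\pre^*_\H[C](S)$ be the set of stores from which $S$
can be reached by zero or more such steps.

\begin{theorem}[Bouajjani and Meyer]
  \label{thm:constr}
  For every $n$-HCFP $\H$ and all regular $S,C\subseteq\S_n$, the set
  $\pre^*_\H[C](S)$ is effectively regular.
\end{theorem}

Under a constraint, the moves of the top element depend on what lies
below it, and we lose (\ref{eq:shrink}). Instead, we bound the size of
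an automaton for $W=\pre^*_\H[C](S)$ and then search for it.

Let $\sim$ come from automata for $S$ and $C$, and let $m$ be its number
of classes. For a word $v$, put $W/v=\{\,u\mid uv\in W\,\}$. For
$k$-tails $x$ and $y$ different from $\rb$, write $x\equiv_k y$ if
$x\sim y$ and
\[
\lb^{n-k+1}x\,v\in W\iff\lb^{n-k+1}y\,v\in W
\qquad\text{for all }v\in U_{k+1}.
\]
This says that $x$ and $y$ can be exchanged at the top of a store. We
show that they can then be exchanged anywhere.

\begin{lemma}[Replacement]
  \label{lem:repl}
  If $x\equiv_k y$ and $v\in U_{k+1}$, then $W/xv=W/yv$.
\end{lemma}

\begin{proof}
  In an $n$-store $s$, mark any number of occurrences of $k$-stores
  ending with the tail $x$. Let $s'$ be the $n$-store obtained by
  replacing this tail with $y$ in each of them. Note that $s'\sim s$. We
  prove that $s\in W$ implies $s'\in W$, for all markings, by induction
  on the length of a constrained run from $s$ to $S$. If $s\in S$, then
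  $s'\in S$. Otherwise the run begins with a step $s\step_C o(s)$.

  Suppose first that the top $k$-store of $s$ is unmarked, or has an
  element above its tail $x$. Its first element is then the same in $s$
  and $s'$, and so is the top letter. An operation of level at most $k$
  only rewrites, copies or deletes this element, and leaves the replaced
  tails intact. An operation of higher level copies or deletes whole
  $k$-stores, and we let the marks follow them. In both cases $o(s')$ is
  defined, and arises from a marking of $o(s)$. So $o(s')\in W$ by
  induction. Since $s'\sim s$ and $o(s')\sim o(s)$, we have
  $s'\step_C o(s')$, whence $s'\in W$.

  In the remaining case, the top $k$-store is marked and equal to
  $\lb x$, so $s'=\lb^{n-k+1}y\,v'$ with $v'\in U_{k+1}$. Remove this
  one mark. The first case gives $\lb^{n-k+1}x\,v'\in W$, and
  $x\equiv_k y$ gives $s'\in W$.

  Finally, let $uxv\in W$ with $v\in U_{k+1}$. The last bracket of $x$
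  closes a $k$-store, because $v$ closes $n-k$ pending brackets. Marking
  this store yields $uyv\in W$. The converse follows by symmetry. \qed
\end{proof}

\begin{lemma}[Size]
  \label{lem:size}
  Put $b_{n+1}=1$ and $b_k=(1+m\,2^{b_{k+1}})\,b_{k+1}$ for
  $1\le k\le n$. Then $W$ is accepted by a nondeterministic automaton
  with at most $B=2+b_1+\cdots+b_{n+1}$ states.
\end{lemma}

\begin{proof}
  We show by downward induction that there are at most $b_k$ sets $W/v$
  with $v\in U_k$. This is clear for $k=n+1$. For $k\le n$, the
  $\equiv_k$-class of $x$ is determined by its $\sim$-class and by which
  of the sets $W/v$, $v\in U_{k+1}$, contain $\lb^{n-k+1}x$. So there
  are at most $1+m\,2^{b_{k+1}}$ classes, counting the tail $\rb$ as a
  class of its own. The set $W/xv=\{\,u\mid ux\in W/v\,\}$ depends only
  on $x$ and $W/v$. By Lemma \ref{lem:repl}, it depends only on the
  class of $x$ and on $W/v$. This gives the bound $b_k$.

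  If $v$ lies in no $U_k$, then $W/v$ is $\emptyset$ or
  $\{\varepsilon\}$. Hence there are at most $B$ sets $W/v$ in all. They
  are the states of the minimal deterministic automaton reading $W$ from
  right to left, and we reverse this automaton. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:constr}]
  By definition, $W$ is the least set $Y$ such that
  \[
  S\subseteq Y\subseteq\S_n\qquad\text{and}\qquad
  C\cap\pre_\H(C\cap Y)\subseteq Y.
  \]
  For regular $Y$ these conditions are decidable, by Proposition
  \ref{prop:pre}. List the automata with at most $B$ states and keep
  those whose language satisfies them. Each of these languages contains
  $W$, and by Lemma \ref{lem:size} one of them equals $W$. Their
  intersection is therefore $W$. \qed
\end{proof}

If $\varphi$ and $\psi$ define the sets $C$ and $S$, then
$\mathsf{E}(\varphi\,\mathsf{U}\,\psi)$ defines
$S\cup\pre^*_\H[C](C\cap\pre_\H(S))$. This gives the last result of
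\cite{bm}.

\begin{theorem}
  The $n$-stores satisfying a given formula of $\mathsf{E(U,X)}$ with
  regular atomic predicates form an effectively regular set.
\end{theorem}

\section{Conclusion}

For higher-order context-free processes, backward reachability at level
$n$ reduces to finitely many instances at level $n-1$, combined by
formula (\ref{eq:main}). The reason is the inclusion (\ref{eq:shrink}),
which relies on the absence of control states. Regular constraints can
be handled by a replacement lemma and a counting argument.

The gain is in the proofs, and we claim no improvement in complexity.
The evident bounds for both procedures are non-elementary in $n$, as in
\cite{bm}, and the second one is an exhaustive search. It would be
interesting to know whether the replacement argument can be adapted to
the parity games of \cite{chmos}, where induction on the length of a run
is no longer available.

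\end{document}
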